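# The secure degrees of freedom of the compound MIMO wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-antenna transmitter sends one message to several receivers and must hide it from several non-colluding eavesdroppers. We determine the secure degrees of freedom for almost every channel, for all numbers of terminals and antennas. With $M$ transmit antennas and at least $M$ single-antenna terminals on each side, the answer is $1-1/(M^2-M+1)$. This closes the gap left by Khisti in 2010. We also determine the sum secure degrees of freedom of his compound private broadcast channel. The codes use artificial noise alignment in an auxiliary variable, and the converse extracts the parameters of such a code from an arbitrary code.

## 1. Problem and results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, let $\delta=\dim_{\mathbb R}\mathbb F$, and put $\ell=\frac\delta2\log_2P$. The transmitter sends $X\in\mathbb F^M$ with average power $P$.

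Receiver $j\le J$ observes $H_jX$ plus standard Gaussian noise, and eavesdropper $k\le K$ observes $G_kX$ plus standard Gaussian noise. The matrices $H_j\in\mathbb F^{N_j\times M}$ and $G_k\in\mathbb F^{E_k\times M}$ are constant and known to all. Every receiver must decode a uniform message $W$, and each eavesdropper must learn nothing about it.

This is the finite-state compound wiretap channel of Liang, Kramer, Poor and Shamai [2]. Its *secure degrees of freedom* (SDoF) is $\lim_{P\to\infty}C_s(P)/\ell$, where $C_s$ is the secrecy capacity. Our converses assume only that the leakage per channel use vanishes. Our codes have vanishing total leakage (strong secrecy).

### Previous results

Liang et al. [2] gave a linear beamforming lower bound. Considering one receiver and one eavesdropper at a time gives the upper bound $\min_{j,k}\min(N_j,(M-E_k)^+)$.

For single-antenna terminals, Khisti [3] showed that the SDoF is $1$ if $\min(J,K)<M$, and that otherwise
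$$1-\frac1M\ \le\ \mathrm{SDoF}\ \le\ 1-\frac1{M^2-M+1}$$
for almost every real channel. Khisti and Zhang [4] reached the same lower bound with artificial noise. To our knowledge neither bound has been improved, and no general solution was known for multi-antenna terminals. Exact capacities are known for degraded channels [2] and for certain norm-bounded uncertainty sets [6].

### New results

A *filtration* of a vector space is a family $A_t=\operatorname{span}\{e_i:\alpha_i\ge t\}$, $t\in\mathbb R$, where $(e_i)$ is a basis. The basis is called *adapted*, and the $\alpha_i$ are the *weights*. The weights, with multiplicity, depend only on the family. Write $|\alpha|$ for their sum.

Let $A,B$ be filtrations of $\mathbb F^M$ with weights $\alpha,\beta$ in $[0,1]$. Let $\kappa^j$ be the weights of the filtration $A_t\cap\ker H_j$ of $\ker H_j$. Let $\gamma^k$ be the weights of the filtration $G_kB_t$ of $\operatorname{im}G_k$. Call $(A,B)$ *admissible* if, for all $t,j,k$, we have $A_t\subseteq B_t$ and
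$$\sum_{\kappa^j_i\ge t}(1-\kappa^j_i)\le\sum_{\beta_i\ge t}(1-\beta_i),\tag{R}$$
$$\sum_{\gamma^k_i<t}\gamma^k_i\le\sum_{\alpha_i<t}\alpha_i.\tag{S}$$
Here $B$ will describe the transmitted signal and $A$ its artificial noise. Define
$$D_{\mathbb F}(H,G)=\max\{|\beta|-|\alpha|:(A,B)\text{ admissible}\}.$$

This is a finite optimization. A pair $(A,B)$ consists of a chain of at most $2M$ pairs of subspaces $A^i\subseteq B^i$, together with the levels $0\le t_1\le t_2\le\dots\le1$ at which it drops. For distinct levels, (R) and (S) are linear inequalities in the $t_i$. Their integer coefficients depend only on the dimensions of $A^i$, $B^i$, $A^i\cap\ker H_j$ and $G_kB^i$. The same inequalities imply (R) and (S) when levels coincide. So $D_{\mathbb F}$ is the largest value of finitely many linear programs, and it is attained at rational weights.

**Theorem 1.** For every channel, $\limsup C_s(P)/\ell\le D_{\mathbb F}(H,G)$. For almost every channel,
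$$\mathrm{SDoF}=D_{\mathbb F}(H,G)=D^*,$$
where $D^*$ is a computable rational number depending only on $M$, $(N_j)$ and $(E_k)$. It is the same over $\mathbb R$ and $\mathbb C$.

Call a group of $J$ terminals with $N\le M$ antennas each *ample* if $J\ge M/\gcd(M,N)$ or $JN(M-N)\ge M^2$. In particular, $J\ge M$ suffices.

**Theorem 2.** Suppose the receivers form an ample group with $N$ antennas each, and the eavesdroppers form an ample group with $E<M$ antennas each. For almost every channel,
$$\mathrm{SDoF}=\frac{MN(M-E)}{M(M-E)+NE}.$$
For $N=E=1$ this is Khisti's upper bound.

The method also handles independent messages $W_1,\dots,W_L$. Each group of terminals now has an antenna number $N\le M$, a set $\mathcal D$ of messages to decode, and a disjoint set $\mathcal F$ of messages that must be jointly hidden from each member. Every message is demanded by some group. Write $d(\mathcal S)=\sum_{l\in\mathcal S}d_l$.

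**Theorem 3.** If all groups are ample, then for almost every channel the SDoF region consists of those $d\ge0$ for which some $\tau\ge\sum_ld_l$ satisfies, for every group,
$$N\tau+(M-N)\,d(\mathcal D)\le MN,\qquad M\,d(\mathcal F)\le(M-N)\big(\tau-d(\mathcal D)\big).\tag{1}$$
This region is achievable for all finite group sizes.

Without secrecy, this recovers the known sum DoF of the compound broadcast channel with single-antenna receivers [15, 16].

The *compound private broadcast channel* [3, 5] has two groups, of $J_1$ and $J_2$ single-antenna terminals. Each group wants its own message, hidden from the other group. The sum SDoF is $2$ if $J_1,J_2<M$ [3]. We settle the remaining cases.

**Corollary 4.** For $M\ge2$ and almost every channel, the sum SDoF is as follows.

| Case | Lower bound [3] | Upper bound [3] | Exact value |
|---|---|---|---|
| $J_1,J_2\ge M$ | $\frac{2(M-1)}{M+1}$ | $\frac{2(M-1)}M$ | $\frac{2(M-1)}M$ |
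| $J_1<M\le J_2$ | $\frac{2(M-1)}M$ | $2-\frac1M$ | $2-\frac1{M-1}$ |

### Method and credit

We start from artificial noise alignment as used for X networks by Wang, Xiao, Skoglund and Poor [1]; see also [4, 8, 9]. Monomial precoders [10] place the confidential signal inside the span of the artificial noise at all unintended terminals at once. Real interference alignment [11] implements this on constant channels.

Our new step is to write the channel as a function of parameters $\theta$ and one redundant variable $u$. Alignment in $\theta$ is asymptotic, while alignment in $u$ is exact and uses polynomials of bounded degree. The simplest instance resembles cross-subspace alignment [12].

The converse uses Harder–Narasimhan filtrations [13]. The balanced families of Section 6 are the classical semistable subspace configurations, which Sun [14] recently used for distributed linear computation.

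## 2. The converse

A *rank function* is a real function $g$ on the subspaces of $\mathbb F^M$ with $g(0)=0$ such that
$$g(V+V')+g(V\cap V')\ge g(V)+g(V')$$
and $0\le g(V')-g(V)\le\dim V'-\dim V$ whenever $V\subseteq V'$.

A *profile of value $d$* is a pair $(g,g')$ of rank functions such that $g-g'$ is nondecreasing, equals $0$ on every $\ker H_j$, and equals $d$ on every $\ker G_k$ and on $\mathbb F^M$.

**Lemma 5.** Every channel has a profile of value $d=\limsup C_s(P)/\ell$.

*Proof.* Choose a sequence of powers $P\to\infty$ and codes of lengths $\nu$ such that $H(W)/(\nu\ell)\to d$, while all receivers' equivocations and all leakages are $o(\nu\ell)$. Below, $X$ is the whole codeword and matrices act letter by letter.

Let $\tilde X=X+\xi$, where $\xi$ is fresh standard Gaussian noise. Let $\pi_V$ be the orthogonal projection onto $V^\perp$. Taking limits along a fixed free ultrafilter, put
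$$g(V)=\lim\frac{I(X;\tilde X\mid\pi_V\tilde X)}{\nu\ell},\qquad g'(V)=\lim\frac{I(X;\tilde X\mid\pi_V\tilde X,W)}{\nu\ell}.$$

The first numerator is $h(\tilde X)-h(\pi_V\tilde X)+O(\nu)$. Choose a basis of $V^\perp\cap V'^\perp$ and extend it to bases of $V^\perp$ and $V'^\perp$. A change of basis alters differential entropy by $O(\nu)$, so submodularity of entropy makes $g$ supermodular.

For $V\subseteq V'$, the increment of $g$ is the normalized limit of $I(X;\pi_V\tilde X\mid\pi_{V'}\tilde X)$. By the Gaussian maximum-entropy bound, it lies in $[0,\dim V'-\dim V]$. The same arguments apply to $g'$.

By the chain rule,
$$g(V)-g'(V)=\lim\frac{I(W;\tilde X)-I(W;\pi_V\tilde X)}{\nu\ell},$$
which is nondecreasing in $V$.

Let $Y$ be the output of any terminal, and let $V$ be the kernel of its matrix. Each of $Y$ and $\pi_V\tilde X$ differs from a linear function of the other by a Gaussian vector of fixed covariance. Hence $I(X;Y\mid\pi_V\tilde X)$ and $I(X;\pi_V\tilde X\mid Y)$ are $O(\nu)$, and
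$$I(W;Y)=I(W;\pi_V\tilde X)+O(\nu).\tag{2}$$
Reliability and secrecy now give the required values of $g-g'$. ∎

**Lemma 6.** Let $g$ be a rank function. For each $t$, the function $g(V)-t\dim V$ has a largest maximizer $B_t$. These subspaces form a filtration with weights $\beta$ in $[0,1]$. For a subspace $Z$, let $\kappa$ and $\gamma$ be the weights induced on $Z$ and on $\mathbb F^M/Z$. Then:

(a) $g(B_t)=\sum_{\beta_i\ge t}\beta_i$.

(b) $g(B_t\cap Z)\le\sum_{\kappa_i\ge t}\kappa_i$.

(c) $g(\mathbb F^M)-g(B_t+Z)\ge\sum_{\gamma_i<t}\gamma_i$.

(d) If $g'$ is a rank function with filtration $A$, and $g-g'$ is nondecreasing, then $A_t\subseteq B_t$.

*Proof.* Let $\phi$ be a bounded supermodular function with supremum $\sigma$. Let $r$ be the largest dimension in which its supremum is still $\sigma$. Choose $\epsilon>0$ such that $\phi\le\sigma-\epsilon$ in all higher dimensions.

If $V,V'$ have dimension $r$ and values above $\sigma-\epsilon/2$, then $\phi(V+V')>\sigma-\epsilon$, so $V=V'$. The supremum is therefore attained. Sums of maximizers are maximizers, so there is a largest one.

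Suppose $\phi,\psi$ are supermodular with largest maximizers $V,V'$, and $\psi-\phi$ is nondecreasing. Then
$$\psi(V+V')-\psi(V')\ge\psi(V)-\psi(V\cap V')\ge\phi(V)-\phi(V\cap V')\ge0,$$
so $V\subseteq V'$. This proves (d), and also shows that $B_t$ decreases with $t$. Clearly $B_t=\mathbb F^M$ for $t\le0$ and $B_t=0$ for $t>1$.

By continuity in $t$, both one-sided limits $B_{s-}$ and $B_{s+}$ are maximizers at $s$. Thus $B_{s-}=B_s$, so $B$ is a filtration. Also $g(B_s)-g(B_{s+})=s\dim(B_s/B_{s+})$, which gives (a).

Put $V=B_{s+}+(B_s\cap Z)=B_s\cap(B_{s+}+Z)$. Supermodularity and maximality give
$$g(B_s\cap Z)-g(B_{s+}\cap Z)\le g(V)-g(B_{s+})\le s\dim(V/B_{s+}),$$
$$g(B_s+Z)-g(B_{s+}+Z)\ge g(B_s)-g(V)\ge s\dim(B_s/V).$$
The two dimensions are the multiplicities of $s$ in $\kappa$ and $\gamma$. Summing over the jumps $s\ge t$ gives (b), and summing over the jumps $s<t$ gives (c). ∎

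**Lemma 7.** If there is a profile of value $d$, then $d\le D_{\mathbb F}(H,G)$.

*Proof.* Let $B$ and $A$ be the filtrations of $g$ and $g'$. By Lemma 6, $A_t\subseteq B_t$ and $|\beta|-|\alpha|=d$.

For $V=A_t\cap\ker H_j$ we have $V\subseteq B_t$ and $g(V)=g'(V)$. Hence
$$\sum_{\beta_i\ge t}(1-\beta_i)=\dim B_t-g(B_t)\ge\dim V-g'(V)\ge\sum_{\kappa^j_i\ge t}(1-\kappa^j_i).$$
For $V=B_t+\ker G_k$ we have $V\supseteq A_t$ and $g(V)-g'(V)=d$. Hence
$$\sum_{\alpha_i<t}\alpha_i=g'(\mathbb F^M)-g'(A_t)\ge g'(\mathbb F^M)-g'(V)=g(\mathbb F^M)-g(V)\ge\sum_{\gamma^k_i<t}\gamma^k_i.$$
So $(A,B)$ is admissible. ∎

Lemmas 5 and 7 prove the upper bound in Theorem 1.

## 3. From polynomial schemes to codes

We work with $L$ messages and finitely many terminals, each with its own sets $\mathcal D$ and $\mathcal F$.

Let $\theta=(\theta_1,\dots,\theta_p)$ and $u$ be indeterminates, and put $\mathbb K=\mathbb Q(\theta)$. Let $\mathcal P_a$ be the space of polynomials in $\mathbb K[u]$ of degree less than $a$. For a list $a=(a_i)$, put $\mathcal P_a=\bigoplus_i\mathcal P_{a_i}$.

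A *polynomial scheme of length $n$* consists of:

- a smooth map $\Phi$ from an open set $O\subseteq\mathbb F^{p+1}$ of values $(\theta,u)$ to the space of channels;
- an invertible $M\times M$ matrix $C(\theta,u)$ on $O$;
- a $\mathbb K$-linear encoder $(s_1,\dots,s_L,v)\mapsto x\in\mathbb K[u]^M$, with messages $s_l\in\mathbb K^{r_l}$ and artificial noise $v\in\mathbb K^{r_0}$.

Each terminal, with matrix $H=H(\theta,u)$, must satisfy two conditions.

**(P1) Decoding.** If $\mathcal D\ne\emptyset$, there is a matrix $\Lambda$ over $\mathbb K[u]$ with $\ker HC\subseteq\ker\Lambda$ almost everywhere on $O$. All entries of $\Lambda x$ lie in $\mathcal P_n$, and $\Lambda x=0$ implies $s_{\mathcal D}=0$.

**(P2) Masking.** If $\mathcal F\ne\emptyset$, there is a matrix $\Gamma$ over $\mathbb K[u]$ with $\ker\Gamma\subseteq\ker HC$ almost everywhere on $O$. Every value of $s_{\mathcal F}$ occurs in some input with $\Gamma x=0$.

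**Proposition 8.** For almost every channel in $\Phi(O)$, the SDoF tuple $(r_l/n)_l$ is achievable with strong secrecy.

**Example.** Take single-antenna terminals, $C=I$ and $p_m=(u-m)^{M-1}$. Write $H_j=(\theta_{jm}/p_m(u))_m$ and $G_k=(\theta'_{km})_m$. Every channel has this form. Send
$$x_m=s_m+p_mv_m,\qquad s_m\in\mathcal P_{M-1},\quad v_m\in\mathbb K.$$
The $p_m$ form a basis of $\mathcal P_M$, so the noise fills the whole space seen by any eavesdropper. A receiver forms $p_1\cdots p_MH_jx\in\mathcal P_{M^2-M+1}$ and recovers $s_m$ by reducing modulo $p_m$. This achieves $M(M-1)/(M^2-M+1)$.

*Proof of Proposition 8.* Clear denominators, so that the encoder and all $\Lambda,\Gamma$ have entries in $\mathbb Z[\theta,u]$.

*Step 1: choosing the parameters.* We use the extremality theorems of Kleinbock–Margulis [17] over $\mathbb R$ and Kleinbock [18, Theorem 1.1] over $\mathbb C$. They give the following for almost every $(\theta,u)$. For any $\mu\ge2$ distinct monomials including $1$, there is $c>0$ such that every nontrivial integer combination of them, with coefficients bounded by $Q$, has modulus at least
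$$c\,Q^{1-\mu/\delta-1/4}.\tag{3}$$

Let $\mathcal N\subseteq O$ be the null set where this property or one of the kernel inclusions fails. We claim that almost every channel in $\Phi(O)$ has a preimage outside $\mathcal N$.

The critical values of $\Phi$ are null by Sard's theorem. The regular points are covered by countably many charts in which $\Phi$ is a coordinate projection of an open box. In each chart, Fubini's theorem shows that the values whose whole fibre lies in $\mathcal N$ form a null set. This proves the claim. Fix such a preimage.

*Step 2: the constellation.* Fix a large integer $e$, and let $Q$ be a power of two. Let $\Omega$ be the set of polynomials in $\theta$ with degree less than $e$ in each variable and coefficients in $\{0,\dots,Q-1\}$. Draw all input coordinates independently and uniformly from $\Omega$. Send
$$X=\rho\,Cx(\theta,u),\qquad\rho=c_e\sqrt P/Q,$$
where the constant $c_e>0$ ensures $\|X\|^2\le P$.

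There is a constant $e_0$, independent of $e$ and $Q$, with the following property. Every $u$-coefficient of every entry of $\Lambda x$ or $\Gamma x$ has degree less than $e+e_0$ in each $\theta_i$, and integer coefficients bounded by $e_0Q$.

Put $\mu=n(e+e_0)^p$, and take $Q$ maximal with $(\mu+1)\log Q\le\ell$. As $P\to\infty$,
$$H(s_l)=r_le^p\log Q=\big(r_l/n-O(1/e)+o(1)\big)\ell.$$

*Step 3: decoding.* By (P1), a terminal can linearly transform its output into $\rho\Lambda x$ plus Gaussian noise of fixed covariance. By (3), distinct formal values of an entry are separated by a constant times
$$\rho\,Q^{1-\mu/\delta-1/4}\ge c_eQ^{1/\delta-1/4}\to\infty.$$
So the terminal recovers the formal vector $\Lambda x$, and hence $s_{\mathcal D}$, with vanishing error probability. By Fano's inequality, its estimate satisfies $H(s_{\mathcal D}\mid\hat s_{\mathcal D})=o(\ell)$.

*Step 4: leakage.* By (P2), a terminal's output depends on the input only through the formal vector $y=\Gamma x$. Let $r$ be the $\mathbb K$-rank of the map from inputs to $y$. Some $r$ of the $u$-coefficients of $y$ determine the rest, so
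$$H(y)\le r(e+e_0)^p\log(2e_0Q+1).$$
Again by (P2), some $r$ input coordinates outside $s_{\mathcal F}$ have linearly independent images. Conditioning on all other coordinates gives $H(y\mid s_{\mathcal F})\ge re^p\log Q$. Therefore
$$I(s_{\mathcal F};y)\le\big(O(1/e)+o(1)\big)\ell.$$

*Step 5: the outer code.* Let $\eta\ge1$ bound all the equivocations of Step 3 and all the leakages of Step 4, with $\eta=(O(1/e)+o(1))\ell$. Fix $P$ and repeat the scheme $\nu$ times. Each $s_l^\nu$ is a uniform bit string. Apply two independent random binary linear maps to it, producing

- a syndrome of $\lceil2\nu\eta\rceil$ bits, and
- a string $W_l$ of $\lfloor\nu(H(s_l)-(2L+2)\eta)^+\rfloor$ bits.

Publish all syndromes using an ordinary multicast code of rate $\ell-O(1)$. This costs $O(\nu\eta/\ell)$ further channel uses. By linear Slepian–Wolf coding [19], every decoder recovers its strings $s_l^\nu$ with probability tending to one.

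For $l\in\mathcal F$ we have $H(s_l\mid y,s_{\mathcal F\setminus l})\ge H(s_l)-\eta$. The syndromes have at most $2L\nu\eta+L$ bits in total. By the leftover hash lemma [20] and exponential concentration for i.i.d. finite sources, $W_l$ is exponentially close to uniform and independent of $(y^\nu,s^\nu_{\mathcal F\setminus l},\text{syndromes})$. The corresponding mutual information tends to zero, and the chain rule gives joint secrecy of $W_{\mathcal F}$.

Fix linear maps that meet these finitely many requirements and make each $s_l^\nu\mapsto W_l$ surjective. To send a uniform message $W_l$, choose a uniform preimage. This reproduces the distribution just analysed. Finally let $\nu$, then $P$, then $e$ tend to infinity. ∎

## 4. Two lemmas on polynomial matrices

For integer lists $c$ and $a$, a matrix has *shape* $(c,a)$ if its $(i,l)$ entry is a polynomial in $u$ of degree at most $c_i-a_l$. The entry is zero when $c_i<a_l$. Such a matrix maps $\mathcal P_a$ into $\mathcal P_c$. A product of matrices of shapes $(c,b)$ and $(b,a)$ has shape $(c,a)$.

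**Lemma 9.** Let $a,c$ be lists of nonnegative integers with $\sum_{c_i<t}c_i\le\sum_{a_l<t}a_l$ for all $t$. Then some matrix of shape $(c,a)$ over $\mathbb Z[u]$ maps $\mathcal P_a$ onto $\mathcal P_c$.

*Proof.* Delete zeros and sort both lists increasingly. Let $\bar a_l$ and $\bar c_i$ be the partial sums. Associate with *source* $l$ the interval $[\bar a_{l-1},\bar a_l)$, and with *target* $i$ the interval $[\bar c_{i-1},\bar c_i)$. Join $i$ to $l$ if their intervals overlap, and let $n_{il}$ be the length of the overlap. This graph is a forest, because in any subgraph an interval that ends first has at most one neighbour.

By hypothesis, the interval of target $i$ is covered by the intervals of the sources with $a_l\le c_i$. So $a_l\le c_i$ on every edge, and each source meets at most two targets. Put the entry $u^{e_{il}}$ on each edge and zero elsewhere, where
$$e_{il}=\min\{c_i-a_l,\ \max(0,\bar c_i-\bar a_l)\}.$$

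Assign the $n_{il}$ lowest monomials of $\mathcal P_{a_l}$ to the first target $i$ that source $l$ meets. Assign the remaining monomials to its second target, if it has one. After the shifts $e_{il}$, the blocks assigned to target $i$, taken in order of increasing $l$, fill the degrees $c_i-1,\dots,0$ exactly once.

Restrict the linear map to the assigned monomials. Its matrix is a square $0/1$ matrix, and the assignment is a perfect matching in it. We show that it is the only one, so that the determinant is $\pm1$.

Edge labels on a forest are determined by their sums at the vertices. Given any perfect matching, first label each edge by the number of monomials matched along it. The vertex sums are prescribed, so these labels are the $n_{il}$.

Next label each edge by the sum of the source degrees of those monomials. The sum at each source is prescribed, and the sum at target $i$ is $\binom{c_i}2-\sum_ln_{il}e_{il}$. So these labels also agree with those of our assignment. Each source therefore sends to its first target $n_{il}$ monomials of least possible total degree. They must be the lowest ones, which determines the matching. ∎

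**Lemma 10.** Let $\Psi$ over $\mathbb K[u]$ have shape $(b,f)$, where $0\le b_i,f_l\le n$. Suppose that the map $\lambda\mapsto\lambda\Psi$ on row vectors sends $\mathcal P_{n+1-b}$ onto $\mathcal P_{n+1-f}$. Let the rows of $\Lambda$ be a basis of $\{\lambda\in\mathcal P_{n+2-b}:\lambda\Psi=0\}$. Then for $x\in\mathcal P_b$, the entries of $\Lambda x$ lie in $\mathcal P_{n+1}$, and $\Lambda x=0$ implies $x\in\Psi\mathcal P_f$.

*Proof.* The degree bound is immediate. Since $\mathcal P_{n+2-f}=\mathcal P_{n+1-f}+u\mathcal P_{n+1-f}$, the map $\lambda\mapsto\lambda\Psi$ also sends $\mathcal P_{n+2-b}$ onto $\mathcal P_{n+2-f}$.

Suppose $\Lambda x=0$. Then $\chi(\lambda\Psi)=\lambda x$ defines a linear map $\chi:\mathcal P_{n+2-f}\to\mathcal P_{n+1}$. Every $w\in\mathcal P_{n+1-f}$ has a preimage in $\mathcal P_{n+1-b}$, so $\chi(uw)=u\chi(w)$.

Let $y_l$ be the value of $\chi$ on the $l$-th unit vector. Then $\chi(w)=wy$ for all $w$. In particular $u^{n+1-f_l}y_l\in\mathcal P_{n+1}$, so $y\in\mathcal P_f$. Taking unit vectors for $\lambda$ gives $x=\Psi y$. ∎

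## 5. Achievability in Theorem 1

Take an admissible pair with rational weights and a common denominator $n$. Its *type* consists of $n$ and the integer lists
$$a=n\alpha,\qquad b=n\beta,\qquad f^j=n\kappa^j,\qquad c^k=n\gamma^k.$$
We construct a polynomial scheme for every type that occurs.

**Parameters.** Let $\theta$ list all free coefficients of the following matrices:

- a polynomial matrix $T(u)$ of shape $(b,a)$;
- constant matrices $U_j$ of shape $(a,f^j)$ and $\Gamma_k$ of shape $(c^k,b)$;
- unrestricted constant matrices $C$, $R_j$ and $R'_k$ of the sizes needed below.

Let $\Pi_j$ be the orthogonal projection with kernel $\operatorname{im}(CT(u)U_j)$. Define $\Phi$ by
$$H_j=R_j\Pi_j,\qquad G_k=R'_k\Gamma_kC^{-1}.$$
Its domain $O$ is the open set where $C$ and $T(u)$ are invertible, each $U_j$ is injective, and each $R_j$ is injective on $\operatorname{im}\Pi_j$. On $O$,
$$\ker H_jC=\operatorname{im}T(u)U_j,\qquad\ker\Gamma_k\subseteq\ker G_kC.\tag{4}$$

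Every channel with an admissible pair of this type lies in $\Phi(O)$. To see this, let the columns of $C$ and $CT$ be bases adapted to $B$ and $A$, with $T$ constant. The inclusions $A_t\subseteq B_t$ give $T$ the shape $(b,a)$. Let the columns of $CTU_j$ and $R'_k$ be adapted bases of $\ker H_j$ and $\operatorname{im}G_k$. These choices determine $U_j$ and $\Gamma_k$, with the required shapes. Take $R_j=H_j$.

At such a point, $U_j$ has a constant left inverse $U_j^-$ of shape $(f^j,a)$: extend the adapted basis of $\ker H_j$ to a basis adapted to $A$, and project. Likewise $\Gamma_k$ has a constant right inverse $\Gamma_k^-$ of shape $(b,c^k)$: lift each basis vector of weight $t$ to $B_t$.

**Three rank properties.** Over $\mathbb K$:

1. $T:\mathcal P_a\to\mathcal P_b$ is injective.
2. $\Gamma_kT:\mathcal P_a\to\mathcal P_{c^k}$ is surjective for each $k$.
3. $\lambda\mapsto\lambda TU_j$ sends $\mathcal P_{n+1-b}$ onto $\mathcal P_{n+1-f^j}$ for each $j$.

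Each assertion says that some minor is a nonzero polynomial in $\theta$. So each may be checked at its own value of $\theta$.

For the first, use the constant invertible $T$ above. For the second, (S) and Lemma 9 give a surjective matrix $\Xi$ of shape $(c^k,a)$, and we take $T=\Gamma_k^-\Xi$.

For the third, multiply (R) by $n$ and add the inequality $\dim(A_t\cap\ker H_j)\le\dim B_t$. The result is the hypothesis of Lemma 9 for the source list $n+1-b$ and the target list $n+1-f^j$. Transposing the matrix from that lemma gives a matrix $\Psi$ of shape $(b,f^j)$ with the required surjectivity. Take $T=\Psi U_j^-$.

**The scheme.** Send
$$x=s+Tv,$$
where $v\in\mathcal P_a$ is artificial noise and $s$ ranges over a complement of $T\mathcal P_a$ in $\mathcal P_b$. By property 1, this complement has dimension $|b|-|a|$.

By property 2, for every $s$ and $k$ some $v$ gives $\Gamma_kx=0$. Together with (4), this is (P2).

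By property 3, Lemma 10 applies to $TU_j$ and gives a matrix $\Lambda_j$ with $\Lambda_jTU_j=0$. If $\Lambda_jx=0$, then $x\in TU_j\mathcal P_{f^j}\subseteq T\mathcal P_a$, so $s=0$. Together with (4), this is (P1) with length $n+1$.

Proposition 8 now achieves $\frac n{n+1}(|\beta|-|\alpha|)$ outside a null set of channels. There are only countably many types, so one null set serves for all of them. Taking an optimal pair and letting its denominator $n$ grow gives $\mathrm{SDoF}=D_{\mathbb F}(H,G)$ almost everywhere.

**The value is constant.** Call a channel *generic* if its entries are algebraically independent over $\mathbb Q$. Almost all real or complex channels are generic. Any two generic channels are related by a field automorphism of $\mathbb C$, and such an automorphism preserves dimensions, sums and intersections of subspaces. So $D_{\mathbb C}$ takes a single rational value $D^*$ on generic channels. It is computable, because quantifier elimination over $\mathbb C$ decides which of the finitely many dimension patterns occur generically.

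For a generic real channel, complexifying the filtrations gives $D_{\mathbb R}\le D^*$. Conversely, some generic complex channel has SDoF $D^*$, so by Lemma 5 it has a profile of value $D^*$. Transport this profile to the given real channel by an automorphism, and restrict it to complexifications of real subspaces. Lemma 7 gives $D_{\mathbb R}\ge D^*$. This completes the proof of Theorem 1. ∎

## 6. The closed form

Subspaces $Z_1,\dots,Z_J$ of codimension $N$ are *balanced* if every subspace $V$ satisfies
$$\frac1J\sum_j\dim(V\cap Z_j)\le\Big(1-\frac NM\Big)\dim V.$$

**Lemma 11.** For almost every channel, the kernels of an ample group contain a nonempty balanced subfamily.

*Proof.* Work over $\mathbb C$. The unbalanced families form a Zariski closed set, because $V$ ranges over projective varieties. It suffices to show that this set is proper, since its real and complex points then have measure zero.

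Suppose $J=M/\gcd(M,N)$. Let $Z_j$ be defined by the vanishing of the coordinates $(j-1)N+1,\dots,jN$ modulo $M$. Each coordinate is used $JN/M$ times. A subspace $V$ of dimension $s$ projects isomorphically onto some $s$ coordinates. Hence $\sum_j(s-\dim(V\cap Z_j))\ge sJN/M$, and this family is balanced.

Suppose instead that $JN(M-N)\ge M^2$. Fix $V$ of dimension $s$, with $0<s<M$. The families with $\dim(V\cap Z_j)=z_j$ for all $j$ have codimension $\sum_jz_j(N-s+z_j)$. If the mean of the $z_j$ exceeds $s(M-N)/M$, convexity shows that this codimension exceeds
$$Js(M-s)\frac{N(M-N)}{M^2}\ge s(M-s).$$
The right side is the dimension of the space of choices for $V$. So the unbalanced families have positive codimension. ∎

*Proof of Theorem 2.* Let $(A,B)$ be admissible and put $d=|\beta|-|\alpha|$. Condition (R) at $t=0$ gives $|\beta|-|\kappa^j|\le N$. Condition (S) at $t>1$ gives $|\gamma^k|\le|\alpha|$.

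Each weight sum is the integral over $[0,1]$ of the dimension of the corresponding filtration. Averaging over balanced subfamilies therefore gives
$$d+\frac NM|\alpha|\le N,\qquad\frac EM(d+|\alpha|)\le|\alpha|.$$
Eliminating $|\alpha|$ proves the upper bound.

For the lower bound, give $B$ the single weight
$$\beta_0=\frac{MN}{M(M-E)+NE}$$
and give $A$ the single weight $\alpha_0=E\beta_0/M$. We have $\beta_0\le1$, because its denominator exceeds its numerator by $(M-N)(M-E)$. Conditions (R) and (S) reduce to $(M-N)(1-\alpha_0)\le M(1-\beta_0)$ and $E\beta_0\le M\alpha_0$. Both hold with equality, and the value is $(M-E)\beta_0$. ∎

Smaller groups can need filtrations with several weights. Take $M=3$, $N=2$, $E=1$, $J=2$ and $K\ge3$. The receivers' kernels are distinct lines, so the same averaging gives $d+|\alpha|/2\le2$ and $|\alpha|\ge d/2$. Thus $d\le8/5$. Equality is attained by $\beta=(\frac45,\frac45,\frac45)$ and $\alpha=(\frac25,\frac25,0)$, with $A_{2/5}=\ker H_1+\ker H_2$. For $J\ge3$, Theorem 2 gives $3/2$ instead.

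## 7. Several messages

### Converse of Theorem 3

Define $g$ as in Lemma 5, and put $\tau=g(\mathbb F^M)$. Equation (2) holds for every set of messages. Since every message is decoded somewhere, $\tau\ge\sum_ld_l$.

Fix an ample group, and define $g'$ by conditioning on $W_{\mathcal D}$. Then $g'(\mathbb F^M)=\tau-d(\mathcal D)$. Let $Z$ be the kernel of a member of the group. Reliability gives
$$g'(Z)=g(Z)\ge\tau-N.$$
Secrecy and reliability together give
$$g'(Z)\ge\lim\frac{I(W_{\mathcal F};\tilde X\mid\pi_Z\tilde X,W_{\mathcal D})}{\nu\ell}=d(\mathcal F).$$
Indeed, up to $o(\nu\ell)$, the variable $\pi_Z\tilde X$ determines $W_{\mathcal D}$ and is independent of $W_{\mathcal F}$, while $\tilde X$ determines $W_{\mathcal F}$.

By Lemma 6(a) and (b) at $t=0$, the average of $g'(Z)$ over a balanced subfamily is at most $(1-N/M)(\tau-d(\mathcal D))$. Comparing this with the two lower bounds gives (1) for this group. No other group needed to be ample.

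### Achievability of Theorem 3

We use an interpolation fact.

**Lemma 12.** Let $\Xi$ be an $M\times h$ matrix, constant in $u$, with $h\le M$ and any $h$ rows independent. Let $z_{mi}$ ($m\le M$, $i\le q$) be further indeterminates. If $Mq\le hw$, then the map $y\mapsto\big((\Xi y)_m(z_{mi})\big)_{m,i}$ from $\mathcal P_w^h$ to $\mathbb K^{Mq}$ is surjective.

*Proof.* Assume $q>0$. It suffices to check one specialization. List the pairs $(m,i)$ lexicographically and give the $z_{mi}$ the values $1,\dots,w$ cyclically. Each value occurs at most $h$ times. Since $q\le w$, its occurrences have distinct $m$. Lagrange interpolation makes $y(1),\dots,y(w)$ arbitrary, and the independence of the rows finishes the proof. ∎

Rational points are dense in the polytope of pairs $(d,\tau)$, so take a rational one. Choose $n$ so that $b=n\tau/M$ and $q_l=nd_l/M$ are integers. Then $\sum_lq_l\le b\le n$, and (1) becomes
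$$Mq(\mathcal D)\le N\big(n-b+q(\mathcal D)\big),\qquad Mq(\mathcal F)\le(M-N)\big(b-q(\mathcal D)\big).\tag{5}$$

Include parameters $z_{lmi}$, $i\le q_l$, in $\theta$, and take $C=I$. Let $x$ range over $\mathcal P_b^M$. Its message coordinates are $s_l=(x_m(z_{lmi}))_{m,i}$. Its noise coordinates are the coefficients of the quotients of the $x_m$ on division by $\prod_{l,i}(u-z_{lmi})$. Together these form a linear coordinate system on $\mathcal P_b^M$.

For each terminal take fresh parameter matrices $R$ and $\Theta$, of sizes $N\times N$ and $N\times(M-N)$. Put
$$\Delta=\operatorname{diag}\Big(\prod_{l\in\mathcal D}\prod_i(u-z_{lmi})\Big)_m,\qquad\Gamma_0=[\,I\ \ \Theta\,],\qquad U=\begin{bmatrix}-\Theta\\I\end{bmatrix}.$$
Define the terminal's matrix by $H=R\Gamma_0\Delta^{-1}$, on the open set where all $R$ and $\Delta$ are invertible. Almost every channel has this form, and $\ker H=\operatorname{im}\Delta U$.

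For (P2), take $\Gamma=\Gamma_0\operatorname{adj}\Delta$. The inputs $x=\Delta Uy$ with $y\in\mathcal P_{b-q(\mathcal D)}^{M-N}$ satisfy $\Gamma x=0$. The matrix $\Delta$ is invertible at the evaluation points belonging to $\mathcal F$. So by (5) and Lemma 12 with $\Xi=U$, these inputs realize every $s_{\mathcal F}$.

For (P1), we apply Lemma 10 to $\Psi=\Delta U$, with all $b_i=b$ and all $f_l=b-q(\mathcal D)$. To check its hypothesis, put $w=n+1-b+q(\mathcal D)$ and take a row vector $\zeta\in\mathcal P_w^{M-N}$. By (5) and Lemma 12 with $\Xi=\Gamma_0^{\mathsf T}$, there is a row $y\in\mathcal P_w^N$ such that, for every $m$, the $m$-th entry of $(0,\zeta)-y\Gamma_0$ vanishes at all roots of $\Delta_{mm}$. This row therefore equals $\lambda\Delta$ for some $\lambda\in\mathcal P_{n+1-b}^M$, and $\lambda\Delta U=\zeta$.

Lemma 10 now gives $\Lambda$ such that $\Lambda x=0$ forces $\Delta_{mm}$ to divide $x_m$ for every $m$. That is, $s_{\mathcal D}=0$. Proposition 8 achieves the tuple $Mq_l/(n+1)$, which tends to $d_l$ as $n$ grows. ∎

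### Proof of Corollary 4

If group 2 is ample, eliminating $\tau$ from its two inequalities in (1) gives
$$d_2+\frac{d_1}{M-1}\le1.\tag{6}$$

If both groups are ample, adding (6) to its mirror image gives $d_1+d_2\le2(M-1)/M$. The point $d_1=d_2=(M-1)/M$ satisfies Theorem 3 with $\tau=2-1/M$.

Now suppose $J_1<M\le J_2$. Combining (6) with $d_1\le1$ gives $d_1+d_2\le2-1/(M-1)$.

For achievability, note that the rows $H_j$ of group 1 have a common null vector. Denote the rows of group 2 by $G_k$. With the entries of $C$ among the parameters, every channel can be written as
$$H_jC=(0,\theta_{j2},\theta_{j3}u,\dots,\theta_{jM}u^{M-2}),\qquad G_kC=(\theta'_{k1},\dots,\theta'_{kM}).$$
Send
$$x_1=v+\sum_{i=1}^{M-2}s_{2,i}u^i,\qquad x_m=s_{1,m}\quad(2\le m\le M),$$
and use the displayed rows as both $\Lambda$ and $\Gamma$. Group 1 reads $s_1$ from the coefficients and does not see $s_2$. Group 2 reads $s_2$ from the nonconstant coefficients, while $v$ masks $s_1$ in the constant term. This scheme has length $M-1$ and achieves $\big(1,\frac{M-2}{M-1}\big)$. ∎

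### A consequence for X networks

In the scheme for Theorem 3, each $x_m$ depends only on its own message and noise coordinates. Apply Proposition 8 with one message for each pair $(l,m)$, and let the antennas take turns publishing their syndromes. The antennas then need not cooperate.

For $M\ge2$ and $K\ge2$ single-antenna receivers with mutually confidential messages, the conditions of Theorem 3 hold with $d_l=(M-1)/(K+M-2)$ and $\tau=M-(M-1)d_l$. Hence almost every constant $M\times K$ X network with confidential messages achieves sum SDoF
$$\frac{K(M-1)}{K+M-2}.$$
This equals the upper bound of [1, Theorem 1]. For $K\ge3$, the schemes of [1, 7] for time-varying channels achieve $K(M-1)/(K+M-1)$.
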